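\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of eigenvalue bounds]{A short proof of the eigenvalue bounds for Schr\"odinger operators with complex potentials on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuenin's spectral inclusion for $-\Delta_g+V$ on a closed manifold, with complex $V\in L^q$, for the full range of~$q$. It uses neither the known uniform resolvent estimates nor spectral cluster bounds. One complex interpolation bounds an average of the resolvent over the spectral parameter, and a scalar inequality shows that this average also controls the error made by averaging.
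\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Spectral inclusion}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\geq2$, and let $0=\lambda_0^2\leq\lambda_1^2\leq\ldots$ be the eigenvalues of $-\Delta_g$. The question is how far a complex potential $V\in L^q(M)$ can move them. Throughout, we assume that
\begin{equation}\label{range}
n/2<q\leq\infty,\qquad\text{or}\qquad q=n/2\ \text{ and }\ n\geq3,
\end{equation}
so that $q>1$, and we put
\begin{equation}\label{sigma}
\sigma=\sigma(q):=\max\Big\{\frac{n}{2q}-\frac12,\ \frac{n-1}{4q}\Big\}\in\Big[0,\frac12\Big].
\end{equation}
The maximum equals its first entry for $q\leq(n+1)/2$ and its second entry otherwise. Our aim is a simpler proof of the following result of Cuenin \cite[Theorem 1.1]{Cue}.

\begin{theorem}\label{main}
If $q>n/2$, there is $C=C(M,g,q)$ such that every $V\in L^q(M)$ satisfies
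\begin{equation}\label{inclusion}
\spec(-\Delta_g+V)\subset\bigcup_{k=0}^\infty D(\lambda_k^2,Cr_k)\cup
\big\{z:|z|^{\frac12}(1+|z|)^{-\sigma}\leq C\|V\|_q\big\},
\end{equation}
where $r_k:=\|V\|_q(1+\lambda_k)^{2\sigma}$. If $n\geq3$ and $q=n/2$, there are $C,c>0$, depending only on $(M,g)$, such that the disks alone cover the spectrum whenever $\|V\|_{n/2}\leq c$.
\end{theorem}

The operator is defined by its quadratic form on $H^1(M)$. Writing $V$ as a bounded function plus a function of small $L^q$ norm, one sees from the H\"older and Sobolev inequalities that this form is closed and sectorial \cite[Chapter VI]{Kato}. Since $H^1$ embeds compactly in $L^2$, the spectrum consists of eigenvalues. The optimality of the radii on Zoll manifolds is a separate theorem of \cite{Cue}, which we do not revisit.

\subsection{Comparison with the Euclidean case}
The model for Theorem \ref{main} is Frank's bound \cite{Fra} on $\R^n$. He deduced it from the $L^p\to L^{p'}$ resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS}, where, as everywhere below,
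\begin{equation}\label{p}
\frac1p=\frac12+\frac1{2q},\qquad \frac1{p'}=\frac12-\frac1{2q}.
\end{equation}
That estimate follows by Stein interpolation from an $L^2$ bound and a pointwise kernel bound for complex powers of the resolvent. Guillarmou and Hassell \cite{GH} carried this method over to non-trapping manifolds. On a closed manifold waves return and may refocus, so the corresponding kernel bound is available only for the short-time part of the resolvent. We show that this part is enough.

\subsection{Resolvent estimates}
The proof in \cite{Cue} rests on two theorems. The first is the uniform estimate
\begin{equation}\label{uniform}
\|(-\Delta_g-z)^{-1}\|_{p\to p'}\lesssim|z|^{\sigma-\frac12},\qquad(\im z)^2\geq4(\re z+1).
\end{equation}
Dos Santos Ferreira, Kenig and Salo \cite{DKS} proved it for $q=n/2$ from a Hadamard parametrix and the Carleson--Sj\"olin theorem. The endpoint $q=(n+1)/2$ is due to Frank and Schimmer \cite{FS}, who added off-diagonal Lorentz space estimates, and to Burq, Dos Santos Ferreira and Krupchyk \cite{BDK}, who used semiclassical Strichartz estimates. The second theorem is Sogge's spectral cluster bound \cite{Sog88}. In \cite{Cue} it is applied to several pieces of the resolvent, and summed over clusters, to reach the values of $z$ that \eqref{uniform} omits. One can also derive \eqref{uniform} from Sogge's bound by a microlocal reduction, the Christ--Kiselev lemma and the Phragm\'en--Lindel\"of principle \cite{Cue24}. Stefanescu \cite{Ste26} takes this route in his recent extension of Theorem \ref{main} to pseudodifferential operators.

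We use neither theorem. Our tools are Sobolev embedding, Stein's interpolation theorem and the classical bound for the size of the wave kernel at short times, which we derive from the Hadamard parametrix in Section~\ref{sec wave}. The exponent $(n+1)/2$ needs no special treatment, and the two sides of the parabola in \eqref{uniform} are handled together.

Several ideas are borrowed. The separation of a short-time part of the resolvent follows Bourgain, Shao, Sogge and Yao \cite{BSSY}, who bound the remainder by Sogge's theorem. Our analytic family is a variant of those in \cite{KRS,GH}, and in the form \eqref{laplace} it is close to one used by Huang and Sogge \cite{HS} on hyperbolic space. Positivity of the imaginary part of a resolvent is the usual way to pass from resolvent bounds to cluster bounds; see \cite[Lemma 10]{FS}. The final step is Frank's argument, as in \cite{Cue}. What we add is a choice of short-time part that keeps this positivity and dominates its own remainder (Lemma \ref{scalar}). This reduces the theorem to a single interpolation.

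\subsection*{Notation}
Implicit constants in $\lesssim$ and $O(\cdot)$ depend only on $M$, $g$, $q$ and fixed cutoffs. The norms of $L^r(M)$ and of operators $L^r(M)\to L^s(M)$ are $\|\cdot\|_r$ and $\|\cdot\|_{r\to s}$. An operator and its adjoint have the same $L^p\to L^{p'}$ norm. Disks $D(a,r)$ are closed. We put $P:=\sqrt{-\Delta_g}$, fix an orthonormal basis with $Pe_j=\lambda_je_j$, and write $\hat f(s)=\int\e^{-\I s\tau}f(\tau)\,\rd\tau$. Treating components separately, we may assume that $M$ is connected.

\section{Resolvent estimates}

Let $d(z):=\dist(z,\spec(-\Delta_g))$. The following bound is a one-line form of \cite[Proposition 2.1]{Cue}.

\begin{proposition}\label{resolvent}
Assume \eqref{range}. There is $C_0=C_0(M,g,q)$ such that for all $z\notin\spec(-\Delta_g)$,
\begin{equation}\label{res}
\|(P^2-z)^{-1}\|_{p\to p'}\leq C_0\,\mu^{2\sigma}\Big(\frac1\mu+\frac1{d(z)}\Big),\qquad\mu:=(1+|z|)^{\frac12}.
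\end{equation}
\end{proposition}

Fix $\beta\in C_c^\infty((1/4,4))$ with $0\leq\beta\leq1$ and $\beta=1$ on $[1/2,2]$. For $1<q<\infty$ we use three standard facts.

\smallskip
\noindent(A) \emph{Sobolev embedding.} We have $H^{n/(2q)}\subset L^{p'}$ and $H^n\subset L^\infty$. By duality, $(1+P^2)^{-n/(2q)}:L^p\to L^{p'}$ and $(1+P^2)^{-n}:L^1\to L^\infty$ are bounded.

\smallskip
\noindent(B) \emph{Stein interpolation} \cite{Stein}. Let $T_w$ be a family of operators on $L^2$ that is entire in $w$ and bounded on the strip $0\leq\re w\leq q$. Suppose that $\|T_w\|_{2\to2}\leq A_0$ for $\re w=0$ and $\|T_w\|_{1\to\infty}\leq A_1$ for $\re w=q$. Then $\|T_1\|_{p\to p'}\leq A_0^{1-1/q}A_1^{1/q}$.

\smallskip
\noindent(C) \emph{Size of the wave kernel} (see Section \ref{sec wave}). There is $\delta\in(0,1)$ such that for $\lambda\geq1$ and $0\leq t\leq\delta$, the kernel $K_t$ of $\beta(P/\lambda)\e^{-\I tP}$ satisfies
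\begin{equation}\label{wave}
|K_t(x,y)|\lesssim1+\lambda^n(1+\lambda t)^{-\frac{n-1}2}(1+\lambda|t-\rho|)^{-2},\quad\rho:=\dist_g(x,y).
\end{equation}

\smallskip
The first lemma turns scalar inequalities into operator bounds.

\begin{lemma}\label{domination}
Let $1\leq p\leq2$, and let $a,b$ be bounded functions on $\spec P$ with $|a|\leq b$. Then $\|a(P)\|_{p\to p'}\leq\|b(P)\|_{p\to p'}$.
\end{lemma}

\begin{proof}
For $f,h\in L^2$, the Cauchy--Schwarz inequality in the basis $(e_j)$ gives
\[
|\langle h,a(P)f\rangle|\leq\langle h,b(P)h\rangle^{\frac12}\langle f,b(P)f\rangle^{\frac12}\leq\|b(P)\|_{p\to p'}\|h\|_p\|f\|_p.\qedhere
\]
\end{proof}

Fix a Schwartz function $\phi\geq0$ with $\int\phi=1$ and $\supp\hat\phi\subset[-\delta,\delta]$, for instance a multiple of $|\hat\psi|^2$ with $0\neq\psi\in C_c^\infty((0,\delta))$. Using the principal branch, define
\[
F_w(s):=\int_\R(1+\I s+\I v)^{-w}\phi(v)\,\rd v,\qquad\im s\leq0,\quad w\in\C.
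\]
Thus $\I F_1$ is an average of translates of $1/s$. The real part of $F_1$ controls the difference between the two.

\begin{lemma}\label{scalar}
If $\im s\leq0$ and $s\neq0$, then $\re F_1(s)>0$ and
\[
\Big|\frac1s-\I F_1(s)\Big|\lesssim\Big(1+\frac1{|s|}\Big)\re F_1(s).
\]
\end{lemma}

\begin{proof}
Put $a=1+\I s$. Since $\re a\geq1$, both $|a|$ and $|a+\I v|$ are at least $1$, so their ratio lies between $(1+|v|)^{-1}$ and $1+|v|$. Hence
\begin{align*}
\re F_1(s)&=\int\frac{\re a}{|a+\I v|^2}\,\phi(v)\,\rd v\gtrsim\frac1{|a|^2},\\
|1-\I sF_1(s)|&=\Big|\int\frac{1+\I v}{a+\I v}\,\phi(v)\,\rd v\Big|\lesssim\frac1{|a|}.
\end{align*}
Therefore $|1-\I sF_1(s)|\lesssim|a|\re F_1(s)\leq(1+|s|)\re F_1(s)$. Divide by $|s|$.
\end{proof}

\begin{lemma}\label{average}
Let $1<q<\infty$, $\lambda\geq1$ and $\im\zeta\geq0$, and put $m(\tau):=\beta(\tau/\lambda)F_1(\tau-\zeta)$. Then $\|m(P)\|_{p\to p'}\lesssim\lambda^{2\sigma}$.
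\end{lemma}

\begin{proof}
Consider the entire family of finite rank operators
\[
T_w:=\e^{w^2}\beta(P/\lambda)F_w(P-\zeta).
\]
If $\re a\geq1$ and $\re w\geq0$, then $|a^{-w}|\leq\e^{\pi|\im w|/2}$. Hence $\|T_w\|_{2\to2}\lesssim1$ on the whole strip $0\leq\re w\leq q$.

For $\re w=q$, the formula $a^{-w}=\Gamma(w)^{-1}\int_0^\infty t^{w-1}\e^{-at}\,\rd t$ gives
\begin{equation}\label{laplace}
T_w=\frac{\e^{w^2}}{\Gamma(w)}\int_0^\delta t^{w-1}\,\e^{-t+\I t\zeta}\hat\phi(t)\,\beta(P/\lambda)\e^{-\I tP}\,\rd t.
\end{equation}
The prefactor is bounded on this line by Stirling's formula, and we have $|\e^{-t+\I t\zeta}\hat\phi(t)|\leq1$. Now use \eqref{wave}, together with $t\leq\lambda^{-1}(1+\lambda t)$ and $\int_\R(1+\lambda|t-\rho|)^{-2}\rd t=2/\lambda$. This yields
\[
\|T_w\|_{1\to\infty}\lesssim\sup_{x,y}\int_0^\delta t^{q-1}|K_t(x,y)|\,\rd t
\lesssim1+\lambda^{n-q}\sup_{0\leq t\leq1}(1+\lambda t)^{q-\frac{n+1}2}.
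\]
By \eqref{sigma}, the right side is $\lesssim\max\{\lambda^{n-q},\lambda^{(n-1)/2}\}=\lambda^{2q\sigma}$. Since $T_1=\e\,m(P)$, the claim follows from (B).
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}]
If $q=\infty$, the norm equals $d(z)^{-1}$, so let $q<\infty$. Since $n/(2q)\leq1$ and $n/q-2\leq2\sigma-1$, we have $(\tau^2+\lambda^2)^{-1}\leq\lambda^{2\sigma-1}(1+\tau^2)^{-n/(2q)}$ for $\lambda\geq1$. By (A) and Lemma \ref{domination},
\begin{equation}\label{elliptic}
\|(P^2+\lambda^2)^{-1}\|_{p\to p'}\lesssim\lambda^{2\sigma-1},\qquad\lambda\geq1.
\end{equation}
If $|z|\leq1$, then $|\lambda_j^2-z|^{-1}\leq(1+2/d(z))(1+\lambda_j^2)^{-1}$, and \eqref{res} follows from Lemma \ref{domination} and \eqref{elliptic}.

Let $|z|>1$. Taking adjoints, we may assume $\im z\geq0$. Write $z=\zeta^2$ with $\re\zeta,\im\zeta\geq0$, and put $\lambda=|\zeta|$, so that $\lambda\leq\mu\leq2\lambda$. For $\tau\in\spec P$,
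\[
\frac1{\tau^2-z}=\frac{\beta(\tau/\lambda)}{2\zeta(\tau-\zeta)}-\frac{\beta(\tau/\lambda)}{2\zeta(\tau+\zeta)}+\frac{1-\beta(\tau/\lambda)}{\tau^2-z}.
\]
Where $\beta(\tau/\lambda)\neq0$ we have $\lambda\leq|\tau+\zeta|\leq5\lambda$. Where $\beta(\tau/\lambda)\neq1$ we have $|\tau^2-z|\geq|\tau^2-\lambda^2|\gtrsim\tau^2+\lambda^2$. So the last two terms are $O((\tau^2+\lambda^2)^{-1})$. To the first term we apply Lemma \ref{scalar} with $s=\tau-\zeta$, noting that $d(z)\leq|\tau^2-z|\leq5\lambda|s|$ on its support. With $m$ as in Lemma \ref{average}, we obtain
\[
\Big|\frac1{\tau^2-z}-\frac{\I\,m(\tau)}{2\zeta}\Big|\lesssim\Big(\frac1\lambda+\frac1{d(z)}\Big)\re m(\tau)+\frac1{\tau^2+\lambda^2},\qquad\tau\in\spec P.
\]
Since $(\re m)(P)=\frac12(m(P)+m(P)^*)$, Lemma \ref{domination} and \eqref{elliptic} give
\[
\|(P^2-z)^{-1}\|_{p\to p'}\lesssim\Big(\frac1\lambda+\frac1{d(z)}\Big)\|m(P)\|_{p\to p'}+\lambda^{2\sigma-1}.
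\]
Lemma \ref{average} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be an eigenvalue, with eigenfunction $u\in H^1\subset L^{p'}$. We may assume $d(z)>0$, since otherwise $z$ is the center of a disk. By H\"older's inequality, $\|Vu\|_p\leq\|V\|_q\|u\|_{p'}$. Testing the eigenvalue equation against each $e_j$ shows that $u=-(P^2-z)^{-1}Vu$. Thus $1\leq\|V\|_q\|(P^2-z)^{-1}\|_{p\to p'}$, and \eqref{res} gives
\begin{equation}\label{min}
\min\{\mu,d(z)\}\leq2C_0\|V\|_q\,\mu^{2\sigma}.
\end{equation}

If $\mu\leq d(z)$, then $(1+|z|)^{\frac12-\sigma}\leq2C_0\|V\|_q$, so $z$ belongs to the last set in \eqref{inclusion}. For $q=n/2$ we have $\sigma=1/2$, and this case cannot occur when $\|V\|_q\leq c:=1/(4C_0)$.

If $d(z)<\mu$, choose $k$ with $|z-\lambda_k^2|=d(z)$. Then $\mu^2\leq1+\lambda_k^2+\mu$, which forces $\mu\leq2(1+\lambda_k)$. Since $0\leq2\sigma\leq1$, \eqref{min} yields $|z-\lambda_k^2|\leq4C_0r_k$. Both assertions follow with $C=4C_0$.
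\end{proof}

\begin{remark}
(i) The two theorems used in \cite{Cue} come out as by-products. In the region of \eqref{uniform} one has $|z|\geq1$ and $d(z)\geq|z|^{1/2}$, so \eqref{res} contains \eqref{uniform}. For $\zeta=\lambda\geq1$, the proof of Lemma \ref{scalar} shows that $\mathbf 1_{[\lambda,\lambda+1]}\lesssim\re m$. Lemmas \ref{domination} and \ref{average} then give Sogge's bound $\|\mathbf 1_{[\lambda,\lambda+1]}(P)\|_{p\to p'}\lesssim\lambda^{2\sigma}$ for $2<p'<\infty$.

(ii) If one prefers to quote \eqref{uniform}, as \cite{Cue} does, then Lemma \ref{domination} alone completes the proof of \eqref{res}. For $\im z\geq0$, the point $z_1=z+2\I\mu$ lies in the region of \eqref{uniform}, satisfies $|z_1|\geq\mu^2$, and
\[
\Big|\frac1{\lambda_j^2-z}-\frac1{\lambda_j^2-z_1}\Big|=\frac{2\mu}{|\lambda_j^2-z||\lambda_j^2-z_1|}\leq\Big(1+\frac{2\mu}{d(z)}\Big)\im\frac1{\lambda_j^2-z_1}.
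\]
Hence $\|(P^2-z)^{-1}\|_{p\to p'}\lesssim(1+\mu/d(z))\,\mu^{2\sigma-1}$.
\end{remark}

\section{Wave kernel estimates}\label{sec wave}

Bounds like \eqref{wave} are well known; see \cite{CS} for a version with rough metrics. For completeness we derive \eqref{wave} from the Hadamard parametrix \cite[Theorem 3.1.5]{SogH}, \cite[Section 17.4]{Hor}.

Let $\mathcal L:=(2\tau)^{-1}\partial_\tau$ and $\rho=\dist_g(x,y)$. The parametrix provides $\delta\in(0,1)$, an integer $N$ and bounded functions $\alpha_\nu$ on $M\times M$ such that, as distributions in $|s|<4\delta$,
\[
\cos(sP)(x,y)=\sum_{\nu=0}^N\alpha_\nu(x,y)\int_{\R^n}\e^{\I\rho\xi_1}\big(\mathcal L^\nu\cos s\tau\big)\big|_{\tau=|\xi|}\,\rd\xi+R(s,x,y),
\]
with $R$ bounded. Up to constants, the integrals are the distributions $\partial_s(E_\nu-\check E_\nu)$ of these references, written through their spatial Fourier transforms. Let $f$ be an even Schwartz function with $\supp\hat f\subset[-3\delta,3\delta]$. Integrating against $\hat f(s)/2\pi$ gives
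\begin{equation}\label{hadamard}
f(P)(x,y)=\sum_{\nu=0}^N\alpha_\nu(x,y)\int_{\R^n}\e^{\I\rho\xi_1}(\mathcal L^\nu f)(|\xi|)\,\rd\xi+O(\|\hat f\|_{L^1(\R)}).
\end{equation}
We also recall from \cite[Section 1.2]{SogF} that, for $v\geq0$,
\begin{equation}\label{sphere}
\int_{S^{n-1}}\e^{\I v\omega_1}\,\rd\omega=\sum_\pm\e^{\pm\I v}c_\pm(v),\qquad|c_\pm^{(j)}(v)|\leq C_j(1+v)^{-\frac{n-1}2-j}.
\end{equation}

\begin{proof}[Proof of \eqref{wave}]
All bounds below are uniform in $\lambda\geq1$ and $0\leq t\leq\delta$. Take $f(\tau)=\beta(|\tau|/\lambda)\e^{-\I t|\tau|}$, so that $K_t$ is the kernel of $f(P)$ and
\[
\hat f(s)=\lambda\hat\beta(\lambda(t+s))+\lambda\hat\beta(\lambda(t-s)),\qquad\|\hat f\|_{L^1(\R)}\lesssim1.
\]
Write $f=f_0+f_1$ with $\hat f_0=\chi\hat f$, where $\chi\in C_c^\infty((-3\delta,3\delta))$ is even and equals $1$ on $[-2\delta,2\delta]$. On the support of $1-\chi$ we have $|t\pm s|\geq|s|/2\geq\delta$, so $f_1$ stays in a bounded set of even Schwartz functions. The same is then true of each $\mathcal L^\nu f_1$, so the integrals in \eqref{hadamard} are $O(1)$ for $f_1$. The kernel of $f_1(P)$ is also $O(1)$, by (A) and Lemma \ref{domination} with $p=1$. Since \eqref{hadamard} applies to $f_0$, it therefore holds for $f$ with error $O(1)$.

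For $\tau>0$, differentiation gives $\mathcal L^\nu f(\tau)=b_\nu(\tau/\lambda)\e^{-\I t\tau}$, where $b_\nu$ is supported in $[1/4,4]$ and each of its derivatives is uniformly bounded. By \eqref{sphere}, the $\nu$-th integral in \eqref{hadamard} equals
\[
\lambda^n\sum_\pm\int_{1/4}^4\e^{-\I\lambda(t\mp\rho)u}\,c_\pm(\lambda\rho u)\,b_\nu(u)\,u^{n-1}\,\rd u.
\]
The amplitude and each of its $u$-derivatives are $O((1+\lambda\rho)^{-(n-1)/2})$, and $|t\mp\rho|\geq|t-\rho|$. Integration by parts bounds this expression by a constant times
\[
\lambda^n(1+\lambda\rho)^{-\frac{n-1}2}(1+\lambda|t-\rho|)^{-n-2}.
\]
Since $1+\lambda t\leq(1+\lambda\rho)(1+\lambda|t-\rho|)$, this proves \eqref{wave}.
\end{proof}

\end{document}
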